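\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bCP}{\overline{\mathbb{C}P^2}}
\newcommand{\St}{\mathcal{S}_2}
\newcommand{\T}{\mathcal{T}_2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\overline{M}}

\title{Surgery Along a Star Shaped Plumbing and the Barlow Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K43, 57R55, 14J29, 32Q65}

\begin{document}

\begin{abstract}
We show that the exotic copy of the complex projective plane blown up eight times, which Karakurt and Starkston constructed by star surgery, is diffeomorphic to the Barlow surface. The conclusion holds for every symplectic embedding of their plumbing in the same homology classes and for every gluing map. It also holds for their second example of this homeomorphism type.
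\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bar}, Barlow constructed the first simply connected surface of general type with $p_g=0$. It is homeomorphic to $\CP^2\#8\bCP$, but not diffeomorphic to it \cite{Ko}. Exotic symplectic manifolds of the same homeomorphism type were later produced by the rational blow-down of Fintushel and Stern \cite{FS,P,Mic}. Karakurt and Starkston \cite{KS} generalized that operation to \emph{star surgery}, in which a star shaped plumbing of symplectic spheres is exchanged for a smaller convex filling of its boundary. Their main theorem says that a star surgery on $\CP^2\#11\bCP$ yields a minimal symplectic exotic copy $X$ of $\CP^2\#8\bCP$, of Kodaira dimension two. They observe that Seiberg--Witten theory cannot tell $X$ apart from the earlier minimal examples.

In this paper we determine the diffeomorphism type of $X$.

\begin{theorem}\label{t:main}
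The manifold $X$ of \cite[Theorem 1.1]{KS} is diffeomorphic to the Barlow surface. So is the exotic $\CP^2\#8\bCP$ obtained from the $(\mathcal K,\mathcal L)$ star surgery in \cite[Section 5.4]{KS}.
\end{theorem}

Thus $X$ carries a complex structure of general type, and by \cite{CL} a K\"ahler--Einstein metric. Its minimality, which in \cite{KS} rests on a computer enumeration, also follows. In the other direction, the star surgery defining $X$ is a composition of two rational blow-downs \cite[Section 2.3]{KS}, so the Barlow surface is obtained from a rational surface by two successive rational blow-downs.

The plumbing $\St$ used to build $X$ consists of a sphere of square $-5$ meeting four disjoint spheres of square $-2$. It is replaced by a filling $\T$ of Euler characteristic $3$. In the standard basis $h,e_1,\dots,e_{11}$, with $f=3h-e_1-\dots-e_9$, the five spheres represent the classes
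\begin{equation}\label{e:classes}
u_0=2f+e_1-2e_{10}-2e_{11},\qquad u_j=h-e_1-e_{2j}-e_{2j+1}\quad(j=1,\dots,4).
\end{equation}
We prove that nothing else about the embedding matters.

\begin{theorem}\label{t:all}
Let $\omega$ be any symplectic form on $\CP^2\#11\bCP$ with canonical class $-3h+e_1+\dots+e_{11}$. For every symplectic embedding of $\St$ in the classes \eqref{e:classes}, and every gluing map, the result of replacing $\St$ by $\T$ is diffeomorphic to the Barlow surface.
\end{theorem}

Karakurt and Starkston note that other elliptic fibrations on $E(1)=\CP^2\#9\bCP$ give other embeddings of $\St$, and they ask whether different embeddings can lead to different manifolds. The next statement covers all embeddings built as theirs is, from a section, two fishtail fibers blown up at their nodes, and components of other fibers.

\begin{corollary}\label{c:elliptic}
With $\omega$ as above, suppose that $\St$ is symplectically embedded with its arms in classes of $H_2(E(1))$ and its central sphere in a class $2f+s-2e_{10}-2e_{11}$, where $s\in H_2(E(1))$. If the result of the star surgery is simply connected, then it is diffeomorphic to the Barlow surface.
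\end{corollary}

These results concern diffeomorphism types. We do not prove that the symplectic form on $X$ deforms to a K\"ahler form, and we do not treat embeddings in homology classes other than those above.

Most work on exotic copies of $\CP^2\#k\bCP$ has aimed at lowering $k$. Rational blow-downs reach $k=4$ in \cite{RU}, and other techniques reach $k=2$ \cite{AP} and, recently, signature zero \cite{Bay,Pen}. Much less is known about when two constructions give the same manifold. For $k=8$, Lee and Park \cite{LP} put complex structures on certain rational blow-downs, and Szab\'o \cite{Sz} has computed Lefschetz pencils on surfaces in the deformation class of Barlow's. The comparison problem is left open for a new example in \cite[Section 9]{APY}. We know of no published identification of a rational blow-down or star surgery of a rational surface with the Barlow surface.

The use of smoothings to realize a surgery comes from \cite{LP,PS}. Our degeneration lies in the determinantal family of Catanese \cite{Cat}. It has five triple points, and quintics with five triple points are classically known to be ruled over an elliptic curve; see \cite{EPS}. Our treatment of nodal symplectic spheres follows the method of Gromov and Barraud \cite{Gr,Brd}, and the splitting off of $-2$ curves is modelled on \cite{AB}.

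Section \ref{s:surgery} shows that the surgery is independent of the gluing and extends it to nodal curves. In Section \ref{s:barlow} we find $\St$ in a degeneration of the Barlow surface. Section \ref{s:sextics} connects this configuration to others through families of rational plane sextics. In Section \ref{s:symplectic} we deform an arbitrary symplectic embedding to one of these, and prove the theorems.

\section{Star surgery}\label{s:surgery}

\subsection{Properties of the filling $\T$}

Let $\D$ be the configuration consisting of a symplectic sphere of square $+1$ meeting four disjoint symplectic spheres of square $-2$. We use the following results of Starkston \cite[Sections 2 and 5]{Sta}. A neighborhood $\nu\D$ is a concave cap for the canonical contact structure on $\partial\St$. A closed symplectic manifold containing $\D$ is a blow-up of $\CP^2$ in which the central sphere is a line. The class of each arm is that of a line minus three exceptional classes, and any two arms share exactly one of these. The classes determine the complement of $\nu\D$ up to diffeomorphism.

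\begin{proposition}\label{p:filling}
If a closed symplectic manifold of Euler characteristic $9$ contains $\D$, then the complement of $\nu\D$ is diffeomorphic to $\T$. In particular, every strong filling of $\partial\St$ of Euler characteristic $3$ is diffeomorphic to $\T$.
\end{proposition}

\begin{proof}
There are six exceptional classes. Suppose that the $k$th occurs in $m_k$ arms. Then $\sum m_k=12$ and $\sum m_k(m_k-1)=12$, so $\sum(m_k-2)^2=0$. The classes are therefore those of five general lines, blown up at the six intersection points of four of them. Since $\chi(\nu\D)=6$, this applies to the union of $\nu\D$ with any filling of Euler characteristic $3$, including $\T$.
\end{proof}

\begin{proposition}\label{p:gluing}
Every orientation preserving diffeomorphism of $\partial\T$ extends over $\T$.
\end{proposition}

\begin{proof}
The boundary is Seifert fibered over $S^2(2,2,2,2)$ with nonzero Euler number. It is a Haken manifold with Nil geometry, so each diffeomorphism is isotopic to a fiber preserving one \cite[Theorem 3.9]{Sc}, \cite[Theorem 7.1]{Wal}. One that preserves orientation and covers the identity is, up to isotopy, rotation of the fibers by a map $S^2\to S^1$. It is therefore isotopic to the identity. So it suffices to realize each mapping class of the base by a diffeomorphism of $\T$.

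Use the description of $\T$ by five lines. The base is the fifth line, and the cone points are its intersections with the other four. Every motion of the four unordered points is induced by a loop of general arrangements, and the monodromy of this loop acts on $\T$. This gives all orientation preserving mapping classes. Complex conjugation of a real arrangement gives an orientation reversing one.
\end{proof}

Hence any smooth embedding of $\St$ in an oriented $4$-manifold has a well defined surgery, which agrees with the star surgery when the embedding is symplectic.

\subsection{Surgery along nodal curves}

Fix $p\in\CP^2$. Let $\B$ be the variety whose points $\theta$ consist of four distinct lines $\ell_1,\dots,\ell_4$ through $p$, together with points $a_j,b_j\in\ell_j\setminus\{p\}$. We allow $a_j=b_j$. Let $N_\theta$ be obtained by blowing up $p$, then each $a_j$, and then the point $b_j$ on the proper transform of $\ell_j$. The total exceptional classes are $e_1$, $e_{2j}$ and $e_{2j+1}$, and $f$ is the anticanonical class.

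The proper transform $U_j$ of $\ell_j$ is a $-2$ curve in the class $u_j$. If $a_j=b_j$, there is also a $-2$ curve $R_j$ in the class $r_j=e_{2j}-e_{2j+1}$. In that case the ruling by lines through $p$ has a fiber $U_j+R_j+2G_j$, where $G_j$ is a $-1$ curve. For $k=1$ or $4$, let $\B_k\subset\B$ be the smooth irreducible subvariety where $a_j=b_j$ for all $j\le k$. Put
\[
u=2f+e_1=6h-e_1-2(e_2+\dots+e_9).
\]
Then $u^2=3$, $u\cdot f=u\cdot u_j=1$ and $u\cdot r_j=0$. The arithmetic genus of $u$ is $2$.

\begin{definition}
A \emph{model} over $\theta$ consists of a surface $S$, obtained by blowing up a point $n$ of $N_\theta$ and then a point $n'$, and a reduced connected curve $\Sigma\in|u_0|$ on $S$ which contains no $U_j$. We write $C\in|u|$ for the image of $\Sigma$ in $N_\theta$.
\end{definition}

Being a model is an open condition in algebraic families. The points $n,n'$ lie over singular points of $C$, so they are away from the $U_j$. The curve $\Sigma$ has arithmetic genus zero. It is therefore a nodal tree of smooth rational curves, and it meets each $U_j$ transversally at one smooth point. Smoothing its nodes gives a smooth embedding of $\St$ in $S$. For a model $m$, we denote the result of the surgery by $X(m)$.

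\begin{lemma}\label{l:constant}
The diffeomorphism type of $X(m)$ is constant in a connected algebraic family of models.
\end{lemma}

\begin{proof}
Trivialize the family of surfaces smoothly near a given member. Away from the nodes of $\Sigma$, a nearby curve is a small normal graph over $\Sigma$. Near a node, the holomorphic Morse lemma gives it the equation $xy=\varepsilon$, possibly with $\varepsilon=0$. The smoothed configurations are thus isotopic.
\end{proof}

This proof uses the complex structure only near the nodes, which will be useful in Section \ref{s:symplectic}.

\section{A degeneration of the Barlow surface}\label{s:barlow}

We recall the determinantal construction, in the form given in \cite[Section 2]{BBKS}. Let
\[
A=\begin{pmatrix}
0&\alpha_1x_1&\alpha_2x_2&\alpha_2x_3&\alpha_1x_4\\
\alpha_1x_1&\alpha_3x_2&\alpha_4x_3&\alpha_5x_4&0\\
\alpha_2x_2&\alpha_4x_3&\alpha_6x_4&0&\alpha_5x_1\\
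\alpha_2x_3&\alpha_5x_4&0&\alpha_6x_1&\alpha_4x_2\\
\alpha_1x_4&0&\alpha_5x_1&\alpha_4x_2&\alpha_3x_3
\end{pmatrix}.
\]
The equations $Ay=0$ and $y_jy_k=(\operatorname{adj}A)_{jk}$ define a surface $Y\subset\mathbb P(1^4,2^5)$, which is a double cover of the quintic $Q=\{\det A=0\}$. Indices are taken modulo $5$, and $\xi$ is a primitive fifth root of unity. The maps
\[
\sigma(x_j,y_j)=(\xi^jx_j,\xi^{-j}y_j),\qquad \tau(x_j,y_j)=(x_{-j},-y_{-j})
\]
generate a dihedral group $G$ of order ten acting on $Y$. For general $\alpha$, the surface $Y$ is smooth and $Y/G$ has exactly four nodes. Its resolution $B$ is a simply connected minimal surface of general type with $p_g=0$ and $K^2=1$. Barlow's original surface is the member $\alpha=(1,1,-4,1,1,-4)$ of this connected family.

Whenever $\det A\ne0$, the coordinate ring of $Y$ is $\C[x]/(\det A)\oplus\operatorname{coker}A$ as a $\C[x]$-module. (This decomposition holds for the generic symmetric matrix and is preserved by specialization; compare \cite{Cat}.) The surfaces $Y$ thus form a flat family with Cohen--Macaulay fibers.

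\begin{proposition}\label{p:barlow}
There is a model $m$ over a point of $\B_4$, with $\Sigma$ irreducible, such that $X(m)$ is diffeomorphic to $B$.
\end{proposition}

\begin{proof}
\emph{The special matrix.} Let $s\colon\Z/5\to\C$ be a general odd function, and consider the symmetric matrix
\[
A(z)_{jk}=s_{k-j}(z_j-z_k),\qquad z\in\C^5/\C(1,\dots,1).
\]
Put $\hat s_a=\sum_k s_k\xi^{ak}$ and $\hat z_a=\sum_kz_k\xi^{ak}$. In the Fourier basis, this quadratic form has entries $(\hat s_a+\hat s_b)\hat z_{a+b}$. With $x=(\hat z_1,\hat z_2,-\hat z_3,-\hat z_4)$, it is the matrix above for
\[
\alpha=(\hat s_1,\ \hat s_2,\ 2\hat s_1,\ -\hat s_1-\hat s_2,\ \hat s_2-\hat s_1,\ -2\hat s_2).
\]
Denote the corresponding surfaces by $Y_0\to Q_0$. We work with $A(z)$ and transform $y$ accordingly. Then $\sigma$ shifts the indices cyclically, and $\tau(z_j,y_j)=(z_{-j},-y_{-j})$ in weighted projective space.

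\smallskip
\emph{The quintic.} Applying an element of $SL_2(\C)$ to the five points $z_j$ changes $A$ to $\Delta A\Delta$, where $\Delta$ is diagonal with entries $(cz_j+d)^{-1}$. Hence $\det A$ is an invariant of weight two in each point, that is, an anticanonical section on the quintic del Pezzo surface $\M_{0,5}$. These sections have a basis indexed by the noncrossing $2$-regular graphs on five vertices: the pentagon, and five graphs which are permuted cyclically. The $\sigma$-invariant sections therefore form the pencil spanned by
\[
P=\prod_j(z_j-z_{j+1}),\qquad P'=\prod_j(z_j-z_{j+2}).
\]
For $(s_1,s_2)=(1,0)$ and $(0,1)$ the determinant is $2P$ and $2P'$. So for general $s$ it defines a general member $E$ of the pencil.

Let $D_{jk}\subset\M_{0,5}$ be the boundary line $z_j=z_k$. The divisors of $P$ and $P'$ are complementary pentagons of boundary lines. They meet transversally in the five points of the $\sigma$-orbit of $o=D_{14}\cap D_{23}$. Thus $E$ is a smooth curve of genus one. Since $E\cdot D_{jk}=1$, it meets the boundary only at these five points, transversally to each line.

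Let $\widetilde Q\subset\M_{0,6}$ be the universal curve over $E$. It is a smooth ruled surface with five disjoint sections. Each has square $-3$, because each $\psi$-class on $\M_{0,5}$ is a sum of three boundary lines. There are five singular fibers. The one over $o$ is a chain of curves of squares $-1,-2,-1$, which meet the sections $\{1,4\}$, $\{0\}$ and $\{2,3\}$ respectively.

Placing the sixth point at infinity gives Kapranov's map $\M_{0,6}\to\CP^3$ \cite{Kap}. It is the blow-up of the five points where four $z_j$ agree, and then of the ten lines joining them. It maps $\widetilde Q$ onto $Q_0$ and contracts the five sections to the five points. Each fiber of an exceptional divisor over a line maps isomorphically to some $D_{jk}$, so it meets $\widetilde Q$ once, transversally. Hence $\widetilde Q\to Q_0$ is an isomorphism away from the sections.

\smallskip
\emph{The double cover.} At smooth points of $Q_0$ the matrix has corank one, and $Y_0\to Q_0$ is \'etale. At each of the five singular points it has rank two, and the point has a single preimage. So $Y_0$ is connected and Cohen--Macaulay with isolated singularities, hence normal and irreducible. Under $A\mapsto\Delta A\Delta$, a solution $y$ goes to the solution $(\det\Delta)\Delta^{-1}y$. The cover therefore splits over a general fiber of $\widetilde Q\to E$, and is unramified along the sections. It follows that $Y_0$ is resolved by
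\[
\widetilde Y=\widetilde Q\times_E\widetilde E,
\]
where $\widetilde E\to E$ is a connected \'etale double cover. The exceptional curves are five sections of square $-6$.

\smallskip
\emph{The quotient.} The element $\sigma$ has order five on $\widetilde E$, so it is a translation. The involution $\tau$ is nontrivial on $E$ and fixes $o$. It therefore acts by $-1$ on differentials, and has four fixed points on $\widetilde E$.

None of these lies over $o$. Indeed, the middle component of the fiber over $o$ maps onto the line $z_1=z_4$, $z_2=z_3$. On this line $A$ maps the three dimensional space of even vectors to the two dimensional space of odd vectors. At a general point its kernel is thus even, and $\tau(z,y)=(z,-y)$. So $\tau$ exchanges the two points of $\widetilde E$ over $o$, and $G$ permutes the ten singular fibers of $\widetilde Y$ freely and transitively. On each of its four invariant fibers, $\tau$ exchanges the points of sections $1$ and $4$. It has two fixed points there, one of which is on section $0$.

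Consequently $\widetilde Y/G$ has eight nodes. Its minimal resolution $S$ is ruled over $\widetilde E/G\cong\CP^1$, with four singular fibers $U_j+R_j+2G_j$ and one chain of squares $-1,-2,-1$. In particular $\chi(S)=14$ and $K_S^2=-2$. The five sections give one smooth rational curve $\Sigma$, of degree five over the base and of square $(-6-4)/2=-5$. It satisfies
\[
\Sigma\cdot U_j=1,\qquad \Sigma\cdot R_j=0,\qquad \Sigma\cdot G_j=2,
\]
and it meets each end of the chain twice. The surface $Y_0/G$ is obtained by contracting the $R_j$ and the configuration $\Sigma\cup U_1\cup\dots\cup U_4$, whose neighborhood is $\St$.

\smallskip
\emph{The model.} Contract the ends of the chain, the $G_j$, and then the $R_j$. We reach a Hirzebruch surface $\mathbb F_d$, and $\Sigma$ has multiplicity two at each of the ten centers. Hence $\Sigma+2K_S$ is pulled back from $\mathbb F_d$. It has degree one on the fibers and square $-1$, so $d$ is odd. The image of $\Sigma$ then has intersection number $-(d+1)/2+2(2-d)$ with the negative section. This must be nonnegative, so $d=1$ and the number is $1$. In particular none of the centers lies on the negative section. Contracting that section to $p$ exhibits $(S,\Sigma)$ as a model $m$ over $\B_4$.

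\smallskip
\emph{The surgery.} Move $\alpha$ along a general line. The four nodes of $Y_0/G$ come from isolated fixed points in the smooth locus of $Y_0$. They persist, and account for all four nodes of $Y/G$. The remaining singularity is therefore smoothed. So $B\cong(S\setminus\St)\cup W$, where the Milnor fiber $W$ is a Stein filling of the canonical contact structure on $\partial\St$. We have $\chi(W)=11-(14-6)=3$. Propositions \ref{p:filling} and \ref{p:gluing} give $B\cong X(m)$.
\end{proof}

\section{Rational sextics}\label{s:sextics}

Two kinds of models will arise as limits of symplectic configurations.

\begin{definition}
A model is \emph{irreducible} if it lies over $\B_4$ and $\Sigma$ is irreducible. It is \emph{split} if it lies over $\B_1$, the proper transform of $R_1$ is a component of $\Sigma$ in the class $r_1-e_{10}$, and every component of $C$ pairs nonnegatively with $f$.
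\end{definition}

The aim of this section is the following statement.

\begin{proposition}\label{p:models}
If $m$ is an irreducible or split model, then $X(m)$ is diffeomorphic to $B$.
\end{proposition}

\subsection{Deforming models}

\begin{lemma}\label{l:general}
Let $k=1$ or $4$. For very general $\theta\in\B_k$, the surface $N_\theta$ has a smooth anticanonical curve $F$. The only irreducible curves $D$ with $f\cdot D\le0$ are $F$, the $U_j$, and $R_1,\dots,R_k$.
\end{lemma}

\begin{proof}
Take a smooth cubic $F$ with a very general point $p$. Let $\ell_1,\dots,\ell_k$ be tangent lines from $p$ to other points of $F$, let the remaining lines be very general, and take all $a_j,b_j$ on $F$. The classes $f,u_j,r_j$ form a rational basis of $f^\perp$. With a flex as origin, $f$ restricts to $3p\in\operatorname{Pic}^0F$, and $r_j$ restricts to $2a_j+p$. So the kernel of restriction to $F$ lies in the rational span of the $u_j$ and $r_1,\dots,r_k$. Since $h^0(f)=\chi(f)=1$, the curve $F$ deforms with $\theta$, and the same statement holds for very general $\theta$.

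An irreducible $D\neq F$ with $f\cdot D\le0$ is disjoint from $F$, so its class lies in this span. If $D$ were not one of the listed $-2$ curves, it would pair nonnegatively with each of them. It would then be a nonpositive combination of them, which is impossible.
\end{proof}

We will use the standard fact that an irreducible rational curve which moves in a family of rational curves on a smooth complex surface has anticanonical degree at least two.

\begin{lemma}\label{l:deform}
Every irreducible model belongs to an irreducible family of irreducible models which dominates $\B_4$. Every split model belongs to an irreducible family of split models which dominates $\B_1$.
\end{lemma}

\begin{proof}
Plane sextics have $27$ parameters, and assigning multiplicity $\mu$ at a center of blow-up imposes $\mu(\mu+1)/2$ equations. In the first case, $(n,n')$ adds $4$ parameters and the class $u_0$ imposes $31$ equations. In the second case, $n\in R_1$ and $n'$ add $3$ parameters. The rest of $\Sigma$ has class
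\[
6h-e_1-3e_2-e_3-2(e_4+\dots+e_9)-e_{10}-2e_{11},
\]
which imposes $30$ equations. Each component of the parameter space thus has dimension at least that of the base.

It remains to see that the given model is isolated among those over the same $\theta$. A reduced curve $C$ allows only finitely many choices of $(n,n')$, so otherwise $C$ would move. A moving component would be rational, of anticanonical degree at least two. But it would specialize to a part of $C$, and every part of $C$ has degree $0$ or $1$.
\end{proof}

\subsection{Irreducible models}

\begin{lemma}\label{l:irreducible}
If $m$ is an irreducible model, then $X(m)\cong B$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:barlow} and Lemmas \ref{l:constant} and \ref{l:deform}, it suffices to show that any two families of irreducible models which dominate $\B_4$ contain isomorphic members.

Take such a model over a general $\theta$, with smooth anticanonical curve $F$. Contract the eight curves $U_j,R_j$. Let $E\to\CP^1$ be the double cover of the base of the ruling, branched at the four double fibers. The normalized pullback of the surface is a $\CP^1$-bundle over $E$, with a covering involution $\iota$. The bisection $F$ is branched at the same four points and misses the nodes. So its preimage consists of two disjoint sections of square zero, which $\iota$ exchanges. The bundle is therefore $\mathbb P(\mathcal O\oplus L)$ with $\deg L=0$.

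The normalized preimage of $C$ is a double cover $E'$ of $\Sigma$ branched at four points. It has genus one. Taking a ramification point as origin, we obtain an isogeny $\varphi\colon E'\to E$ of degree five, and $\iota$ acts as $-1$ on both curves. Since $C\cdot F=1$, the curve $E'$ meets the two sections at single points $a$ and $-a$. It is thus the graph of a rational section of $\varphi^*L$ with divisor $(a)-(-a)$.

The triple $(\varphi,L,a)$ determines the model up to isomorphism and labelling. Indeed, the rational section is unique up to a scalar, and scalars act on the bundle by automorphisms. The involution $\iota$ is determined by exchanging the two sections and restricting to $-1$ on $E'$. Finally, $S$ is obtained from the quotient by resolving the nodes and then the singularities of $C$.

Let $\hat\varphi\colon E\to E'$ be the dual isogeny, and regard $L$ as a point $\lambda\in E$. The triple satisfies $\hat\varphi(\lambda)=2a$. Since $\deg\hat\varphi$ is odd, the solutions are exactly
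\[
(\lambda,a)=(2\mu,\hat\varphi(\mu)),\qquad\mu\in E.
\]
The triples are therefore parametrized by an elliptic curve, a subgroup of order five and a point. These form an irreducible variety of dimension two, because the modular curve $Y_0(5)$ is irreducible. Now $\B_4$ has dimension eight, and the projective transformations fixing $p$ form a group of dimension six. So a family dominating $\B_4$ has at least two moduli, and its triples fill a dense constructible subset of this variety. Any two such subsets meet.
\end{proof}

\subsection{Split models}

We first describe one split model $m_0$. In affine coordinates, take $p=(1,1)$ and
\[
\ell_1=\{y=1\},\quad \ell_2=\{x=y\},\quad \ell_3=\{x+y=2\},\quad \ell_4=\{x=1\}.
\]
Let $a_1=b_1$ and $a_4=b_4$ be at infinity, and let
\[
a_2=(-2,-2),\quad b_2=(0,0),\quad a_3=(4,-2),\quad b_3=(-2,4).
\]
Consider the lines $\Lambda=\{y=-2\}$ and $\Lambda'=\{x=-2\}$, and the quartic
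\[
\Gamma=\{x^2y^2+xy(x+y+1)-2x^2-2y^2=0\}.
\]
The substitution $(x,y)\mapsto(1/x,1/y)$ turns $\Gamma$ into a smooth conic. So $\Gamma$ is irreducible, with double points at $a_1,b_2,a_4$. It passes through $p,a_3,b_3$ and not through $a_2$. The coefficient of $x^2$ is $(y-1)(y+2)$, so its branches at $a_1$ are tangent to $\ell_1$ and $\Lambda$. Symmetrically, its branches at $a_4$ are tangent to $\ell_4$ and $\Lambda'$.

Use the same letters for the proper transforms in $N_\theta$. Then $\Gamma$ is a $-1$ curve,
\begin{equation}\label{e:lines}
[\Lambda]=h-e_2-e_4-e_6,\qquad[\Lambda']=h-e_4-e_7-e_8,
\end{equation}
and $C=\Gamma+\Lambda+R_1+\Lambda'+R_4$ lies in $|u|$. Its only singularities are the ordinary triple points $n=\Gamma\cap\Lambda\cap R_1$ and $n'=\Gamma\cap\Lambda'\cap R_4$. Blowing them up gives $m_0$. Its curve $\Sigma$ consists of the five proper transforms and the two exceptional curves.

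\begin{lemma}\label{l:split}
If $m$ is a split model, then $X(m)\cong X(m_0)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{l:constant} and \ref{l:deform}, we may take $\theta\in\B_1$ very general. We study the curves $C'=C-R_1\in|u-r_1|$ in a different plane model of $N_\theta$. The map
\[
t(v)=v-(v\cdot f)r_1+(v\cdot r_1+v\cdot f)f
\]
is an isometry of $H_2(N_\theta)$ which fixes $f$ and the $u_j$. It satisfies $u-r_1=f+t(e_1)$.

Each class $t(e_k)$ is effective by Riemann--Roch, and it pairs nonnegatively with the $U_j$ and with $R_1$. By Lemma \ref{l:general}, a representative has the form $D+\mu F+R$. Here $D$ is irreducible with $f\cdot D=1$, and $R$ is supported on the $-2$ curves. Adjunction gives
\[
-1\le D^2=-1-2\mu-2t(e_k)\cdot R+R^2,
\]
so $\mu=0$ and $R=0$. Thus the $t(e_k)$ are represented by nine disjoint $-1$ curves. Contracting them gives a plane with points $p',a_j',b_j'$ on the cubic $F$. In this plane, $|u-r_1|$ is the pencil of cubics through the eight points $a_j',b_j'$.

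All the curves listed in Lemma \ref{l:general} meet $t(e_1)$. Hence the blow-up of the eight points is a del Pezzo surface of degree one, and all members of its anticanonical pencil are irreducible. The curve $C'$ has rational components, so it is one of the singular members. Let $q\in F$ be the base point. Blowing up $q$ gives an elliptic surface with irreducible fibers. Contracting the sections over $a_4'$ and $b_4'$ then gives a del Pezzo surface $V$ of degree two, with no $-2$ curves.

Now rotate $\ell_4$ about $p$, keeping $a_4,b_4$ on $F$ and leaving $F$ and the other points fixed. The restrictions to $F$ of $h,e_1,\dots,e_7$ and $f$ do not change, so neither do those of their images under $t$. Also $\mathcal O_F(q)=(u-r_1)|_F$ does not change. Therefore $V$ stays fixed, while $a_4'+b_4'$ runs through a pencil of degree two on $F$. The pencils $|u-r_1|$ run through the lines in the net $|-K_V|$ which contain $F$. The singular members of this net form the dual curve of a smooth plane quartic, and this curve is irreducible.

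It follows that the monodromy is transitive on the singular members of $|u-r_1|$. More precisely, over a dense open subset of $\B_1$, with $a_4,b_4$ unordered, the pairs $(\theta,C')$ with $C'$ irreducible and singular form an irreducible variety $\mathcal W$.

By Lemma \ref{l:deform}, the model $m_0$ is a limit of models whose pairs are general in $\mathcal W$. In those models, $n'$ is the singular point of $C'$ and is not on $R_1$. After shrinking $\mathcal W$, we may assume that the singular point is never on $R_1$. A split model over $(\theta,C')$ is then just a choice of $n\in C'\cap R_1$. Such a choice can be followed along any path in $\mathcal W$. So we can join $m$ to a model whose pair is close to that of $m_0$. For $m_0$ the set $C'\cap R_1$ is a single point, so both choices of $n$ converge to $m_0$. Lemma \ref{l:constant} completes the proof.
\end{proof}

\subsection{Joining the two kinds of models}

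\begin{lemma}\label{l:join}
There is an irreducible model $m$ with $X(m)\cong X(m_0)$.
\end{lemma}

\begin{proof}
Let $p$ be the point at infinity of the $y$-axis, and let the $\ell_j$ be the four lines $x^4=1$. For $\beta\neq0$, mark the points $y=\beta x^2$ and $y=(2-\beta)x^2$ on each of them. Put $\gamma=\beta(2-\beta)$ and
\begin{align*}
c_1&=y^2-2x^2y+\gamma,& c_2&=y^3+(\gamma-4)y+2\gamma x^2,\\
k_\pm&=y^2-\beta^2\pm2(y-\beta x^2),& k_0&=y-(2-\beta)x^2.
\end{align*}
Consider the sextic
\[
\Phi_\beta=(\beta-i)\,c_1c_2+i\,k_+k_-k_0,\qquad i=\sqrt{-1}.
\]
It passes through $p$. At each marked point, $c_1$, $c_2$ and at least two of the three conics vanish, so $\Phi_\beta$ is singular there. Moreover $\Phi_\beta$ is even in $x$, and
\[
\Phi_\beta(0,y)=\beta y\,(y^2+\gamma-2-2i)^2.
\]
So it is also singular at $(0,\pm\eta)$, where $\eta^2=(\beta-1)^2+1+2i$. Take these points as $n,n'$. This gives a family of divisors in $|u_0|$ over the irreducible curve of pairs $(\beta,\eta)$ with $\beta\eta\ne0$. At $\beta=1$, where the marked points coincide in pairs, the divisor is obtained by continuity. We examine two members.

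\smallskip
\emph{The member $\beta=i$.} Here the sextic consists of the conic $k_0=0$ and the four lines
\[
y=1\pm(1-i)x,\qquad y=-1\pm(1+i)x,
\]
and $n,n'$ are the points $(0,\pm1)$. In $N_\theta$, the lines become $-2$ curves and the conic becomes a $-1$ curve meeting each of them once. The only other intersections are $n$ and $n'$. So this is a model, which we call $m_1$.

Let $\Lambda$ be the line $y=1+(1-i)x$, and $\Lambda'$ the line $y=-1+(1+i)x$. Label the points so that
\[
a_1=(-1,i),\quad a_2=(-i,-i),\quad a_3=(1,2-i),\quad b_3=(1,i),\quad a_4=(i,i-2).
\]
Then $\Lambda$ and $\Lambda'$ have the classes \eqref{e:lines}. Both $m_0$ and $m_1$ lie over the irreducible subvariety $\B'\subset\B$ where $a_1,a_2,a_3$ are collinear and $a_2,b_3,a_4$ are collinear. In both, $C=\Lambda+\Lambda'+D$ with $D$ a chain of squares $-2,-1,-2$, and $n\in\Lambda\cap D$, $n'\in\Lambda'\cap D$.

The ends of the chain pair negatively with $D$, so $h^0(D)=1=\chi(D)$. Hence $D$ extends to a family of curves over an open subset of $\B'$ containing both points. We may assume that $\Lambda,\Lambda'$ are irreducible there and are not components of $D$. The choices of $(n,n')\in(\Lambda\cap D)\times(\Lambda'\cap D)$ form a finite flat cover of this open set, and $m_0$ is the only point in its fiber. The irreducible component through $m_1$ therefore contains $m_0$. The models form an open, hence connected, subset of this component. So $X(m_1)\cong X(m_0)$.

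\smallskip
\emph{The member $\beta=1$.} Here $\theta\in\B_4$. The general member of the family is a model, so all components of $C$ are rational. We have
\[
\Phi_1(x,1)=4(x^2-1)^2(ix^2-1),\qquad \Phi_1(ix,-y)=-\Phi_1(x,y).
\]
Thus the sextic has multiplicity exactly two at each $a_j$. So $C$ contains no $R_j$, and since $u\cdot r_j=0$, it is disjoint from them. Also $\Phi_1$ has degree six and is monic of degree five in $y$, so it contains no line through $p$. All components of $C$ therefore dominate the base of the ruling.

Suppose that a component misses $U_1$. Intersecting with $U_1+R_1+2G_1$ shows that its degree over the base is even. Its intersection number with each $U_j$ is then even and at most one, so it is zero. Hence $x^4-1$ has even divisor on the normalization $\CP^1$, and is a square there. This gives a nonconstant map from $\CP^1$ to an elliptic curve, which is impossible. So every component meets $U_1$. As $u\cdot u_1=1$, the curve $C$ is reduced and irreducible. Its two singular points are double points, and we obtain an irreducible model $m$. By Lemma \ref{l:constant}, $X(m)\cong X(m_1)$.
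\end{proof}

\begin{proof}[Proof of Proposition \ref{p:models}]
Combine Lemmas \ref{l:irreducible}, \ref{l:split} and \ref{l:join}.
\end{proof}

\section{Symplectic embeddings of $\St$}\label{s:symplectic}

\subsection{Deformation to a model}

Fix a very general $\theta\in\B_4$.

\begin{lemma}\label{l:transverse}
An irreducible curve on $N_\theta$ in the class $u-u_j$ meets $U_j$ in three distinct points.
\end{lemma}

\begin{proof}
Take $j=4$, so that $u-u_4=h'-e_8-e_9$ with $h'=5h-2(e_2+\dots+e_7)$. Blow up only the six points on $\ell_1,\ell_2,\ell_3$. By Lemma \ref{l:general}, the result is a weak del Pezzo surface whose $-2$ curves are $R_1,R_2,R_3$. The class $h'$ is Cremona equivalent to $h$ and is orthogonal to these curves. It therefore defines a birational morphism to a plane, which takes $\ell_4$ to a quintic. Our curve corresponds to the tangent line to this quintic at the image of $a_4$. Since $a_4$ is general, that line meets the quintic transversally at three further points.
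\end{proof}

\begin{proposition}\label{p:isotopy}
For any embedding as in Theorem \ref{t:all}, the result of the surgery is diffeomorphic to $X(m)$ for an irreducible or split model $m$.
\end{proposition}

\begin{proof}
\emph{Blowing down.} By \cite{LL}, each $e_k$ is the class of a symplectic exceptional sphere. A theorem of McDuff and Opshtein \cite[Theorem 1.2.7]{MO} says that an exceptional class which pairs nonnegatively with the components of a symplectic configuration has an embedded $J$-holomorphic representative, for generic $J$ adapted to that configuration. We thus obtain eleven disjoint exceptional spheres meeting our five spheres positively. After a small perturbation, the intersections are orthogonal.

Blow down $e_{10}$ and $e_{11}$. We get a symplectic manifold $(N,\omega_0)$ containing the four arms $U_j$ and a symplectic sphere $C_0$ in the class $u$ with two positive nodes. Blowing down the other nine spheres turns the $U_j$ into four concurrent symplectic lines in the standard $\CP^2$ \cite{McD}. These are isotopic to four concurrent complex lines \cite{Gr}. Blow up along this isotopy, varying the sizes of the blow-ups, and then follow a path in $\B$. This yields symplectic forms $\omega_t$ on $N$, for $0\le t\le1$, for which the $U_j$ remain symplectic and $(N,\omega_1)$ is $N_\theta$ with a K\"ahler form.

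\smallskip
\emph{Almost complex structures.} On $N_\theta$, consider the reduced curves in $|u|$ which have rational components and contain no $U_j$. Their components have anticanonical degree at most one, so there are finitely many such curves. Choose small disjoint balls, away from the $U_j$, around all their singular points.

Choose $\omega_t$-tame almost complex structures $J_t$ for which the $U_j$ are holomorphic. We require that $C_0$ be $J_0$-holomorphic, that $J_1$ be the complex structure of $N_\theta$, and that $J_t=J_1$ on the balls for $t$ near $1$. Subject to this, take the path generic for $0<t<1$.

Every simple sphere other than the $U_j$ passes through the region where $J_t$ is unconstrained, so the usual transversality theory applies to it (see \cite{Brd,W}). Its index in a class $v$ is $2f\cdot v-2$. A critical point, a self-tangency, or a tangency with some $U_j$ is a condition of real codimension two. Hence for $0<t<1$, every such sphere has $f\cdot v\geq1$. Those with $f\cdot v=1$ are immersed, self-transverse, and transverse to the $U_j$.

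\smallskip
\emph{Possible limits.} Consider a Gromov limit of spheres in the class $u$ at a time $0<t\le1$. By the last paragraph, or by Lemma \ref{l:general} if $t=1$, it consists of one simple sphere of anticanonical degree one and covers of $-2$ curves. Write the class of the simple sphere as $u-\sum k_ju_j-\sum l_jr_j$, where all $l_j=0$ if $t<1$. Its arithmetic genus is
\begin{equation}\label{e:genus}
2-\sum_j(k_j+k_j^2)-\sum_jl_j^2\ \ge\ 0.
\end{equation}
If some $k_j>0$, the limit consists of $U_j$ and an embedded sphere in the class $u-u_j$, joined at one node of the domain. These two spheres meet in three distinct points, by genericity or by Lemma \ref{l:transverse}. Two of the points are not the image of the node, and they persist as intersections of nearby curves with $U_j$. This contradicts positivity of intersections, as $u\cdot u_j=1$. So all $k_j$ vanish.

In particular there is no bubbling for $t<1$. An immersed sphere with positive first Chern number is automatically regular \cite{HLS}. So $C_0$ continues to a family $C_t$ of immersed spheres with two positive nodes, for $0\le t<1$. Blowing up the nodes gives embeddings of $\St$ which are all diffeomorphic to the original one.

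\smallskip
\emph{The limit at $t=1$.} Take a Gromov limit along a sequence $t\to1$. By \eqref{e:genus}, its image $C$ is reduced, and consists of an irreducible rational curve and at most two of the $R_j$. Outside the balls, the curves $C_t$ converge smoothly to $C$ as embedded surfaces. Inside the balls they are complex curves, whose local equations converge to those of $C$.

After passing to a subsequence, the first node converges to a point $n$, and the second converges to a point $n'$ of the blow-up at $n$. The proper transforms of the $C_t$ then converge to a connected effective divisor $\Sigma\in|u_0|$. A reduced connected curve of arithmetic genus at most two has no point of multiplicity four or more. Applying this at each of the two blow-ups shows that $\Sigma$ is reduced. We have obtained a model $m$. The nodes of $\Sigma$ lie over the balls, so the proof of Lemma \ref{l:constant} shows that the original surgery yields $X(m)$.

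If $C$ is irreducible, it has no triple point, and $m$ is an irreducible model. Otherwise we may assume that $R_1\subset C$. The component of $C$ of anticanonical degree one has intersection number two with $R_1$. As $\Sigma$ is a tree, at least one of the two blow-ups is centered on $R_1$ or its proper transform. If both were, the proper transform would have class $v=r_1-e_{10}-e_{11}$. Then $v\cdot(u_0-v)=0$, and $\Sigma$ would be disconnected. So exactly one is. After exchanging $n$ and $n'$ if necessary, $m$ is a split model.
\end{proof}

\subsection{The resulting manifolds}

\begin{proof}[Proof of Theorem \ref{t:all}]
The gluing map is irrelevant by Proposition \ref{p:gluing}. Now apply Propositions \ref{p:isotopy} and \ref{p:models}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The manifold $X$ is defined using a symplectic embedding in the classes \eqref{e:classes} \cite[Lemma 5.1]{KS}. So $X\cong B$ by Theorem \ref{t:all}.

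For the second manifold, one blows up a point on the central sphere of the same embedding. This produces the plumbing $\mathcal K$, with central square $-6$, which is then replaced by a strong filling $\mathcal L$ of Euler characteristic $2$. Write $\St\#\bCP=\mathcal K\cup H$. The second manifold is obtained from $\CP^2\#11\bCP$ by replacing $\St$ with $H\cup\mathcal L$.

The union $\St\cup\nu\D$ is a blown-up ruled surface in which the two central spheres are sections \cite[Section 2.1]{Sta}. After our blow-up, the proper transform of a fiber is a fifth arm of square $-1$ attached to $\D$. The enlarged configuration $\D'$ gives the concave cap for $\partial\mathcal K$, and $\nu\D'=H\cup\nu\D$. Thus $H\cup\mathcal L$ is the complement of $\nu\D$ in the closed symplectic manifold $\mathcal L\cup\nu\D'$, which has Euler characteristic $2+7=9$. By Proposition \ref{p:filling}, $H\cup\mathcal L\cong\T$. By Proposition \ref{p:gluing}, the second manifold is diffeomorphic to $X$.
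\end{proof}

\begin{proof}[Proof of Corollary \ref{c:elliptic}]
Let $v_1,\dots,v_4$ be the classes of the arms. Adjunction and the intersection numbers in $\St$ give
\[
s\cdot f=1,\qquad s^2=-1,\qquad v_j\cdot f=0,\qquad v_j\cdot s=1.
\]
The affine Weyl group of $E_8$ acts on $H_2(E(1))$. It is realized by diffeomorphisms, it fixes $f$, and it is transitive on the classes $s$ of this kind. So we may take $s=e_1$. The classes $f-v_j$ are then four orthogonal roots in the $E_8$ lattice $\langle f,e_1\rangle^\perp$.

The Weyl group of $E_8$ is transitive on ordered triples of orthogonal roots, and the roots orthogonal to such a triple form a system $A_1+D_4$. There are accordingly two orbits of quadruples, distinguished by whether the sum is divisible by two. If $\sum v_j$ is not divisible by two, a diffeomorphism carries our classes to \eqref{e:classes}, and Theorem \ref{t:all} applies.

Otherwise there is a double cover branched along the four arms. It defines a homomorphism to $\Z/2$ on the first homology of the complement of $\St$, which is nonzero on the meridian of each arm. These meridians generate $H_1(\partial\St)$, and each maps to the generator of $\pi_1(\T)=\Z/2$ \cite[Proposition 3.1]{KS}. So the homomorphism extends over $\T$, and the result of the surgery is not simply connected.
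\end{proof}

\end{document}
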